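\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.55cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\title[Hypergraph upper tails via Shearer's inequality]{Upper tails for hypergraph homomorphism counts via Shearer's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

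\begin{abstract}
Cook and Nguyen determined the upper tail rate for homomorphism counts of several families in the sparse binomial $r$-graph: complete $r$-partite $r$-graphs, tight cycles and their subgraphs, and the Fano plane with or without one edge. Their proof combines the mean-field approximation of Cook, Dembo and Pham with a detailed study of a variational problem. We give a short, self-contained proof that uses neither. The main step is to examine the case of equality in the proof of Shearer's inequality. The argument covers tight cycles of every length and the larger range $n^{-1/\Delta}\ll p\ll1$, where $\Delta$ is the maximum degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

Let $r\ge2$, and let $H=(V,E)$ be a fixed $r$-uniform hypergraph (\emph{$r$-graph}) of maximum degree $\Delta\ge2$. For a symmetric function $f$ on $[n]^r$ put
\[
t(H,f):=n^{-|V|}\sum_{x\in[n]^V}\prod_{e\in E}f(x_e),\qquad x_e:=(x_v)_{v\in e}.
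\]
We identify an $r$-graph on $[n]$ with its edge set, and also with its indicator function on $[n]^r$. Let $\bG$ contain each $r$-subset of $[n]$ independently with probability $p=p(n)$. For fixed $\delta>0$, the upper tail problem asks for the asymptotics of
\[
R:=-\log\P\big(t(H,\bG)\ge(1+\delta)p^{|E|}\big).
\]
More precisely, one seeks a constant $\rho_H(\delta)$ such that, as $n\to\infty$,
\begin{equation}\label{goal}
\frac{R}{n^rp^\Delta\log(1/p)}\longrightarrow\frac{\rho_H(\delta)}{r!}.
\end{equation}

Let $V^\star$ be the set of vertices of degree $\Delta$, and set $i_H(a):=\sum_S a^{|S|}$, where $S$ runs over the subsets of $V^\star$ that meet every edge of $H$ at most once. Let $\beta_H(\delta)$ be the positive solution of $i_H(\beta)=1+\delta$. Our purpose is to give a short proof of the main theorem of Cook and Nguyen \cite[Theorem 1.2]{CN}, in the following stronger form.

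\begin{theorem}\label{thm:main}
Fix $\delta>0$, and assume $p\to0$ and $np^\Delta\to\infty$. Then \eqref{goal} holds in each of the following cases.
\begin{enumerate}[(a)]
\item (Complete $r$-partite). If $H$ is the complete $r$-partite $r$-graph with all parts of size $m\ge2$, then
\[
\rho_H(\delta)=\min\big\{\delta^{1/m},\ r\big[(1+\delta/r)^{1/m}-1\big]\big\}.
\]
If instead the parts have sizes $1\le m_1<m_2,\dots,m_r$, then $\rho_H(\delta)=r[(1+\delta)^{1/m_1}-1]$.

\item (Cycles). Let $\ell>r$, and let $C^{(r)}_\ell$ be the tight cycle, whose edges are the sets of $r$ consecutive elements of $\mathbb Z/\ell\mathbb Z$. If $H=C_\ell^{(r)}$, then
\[
\rho_H(\delta)=\min\{\delta^{r/\ell},\ r\beta_H(\delta)\}.
\]
If $H$ is a proper subgraph of $C_\ell^{(r)}$ with $\Delta=r$, then $\rho_H(\delta)=r\beta_H(\delta)$.

\item (Fano plane). For the Fano plane, $\rho_H(\delta)=\min\{\frac37\delta,\delta^{3/7}\}$. For the Fano plane with one edge deleted, $\rho_H(\delta)=3!\min\{\frac18\delta,\frac12\sqrt\delta\}$.
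\end{enumerate}
\end{theorem}

In \cite{CN}, parts (a) and (b) require $np^{\Delta+1}\to\infty$, and part (b) requires $\ell\in\bigcup_{i\ge2}(i(r-1),ir]$. The condition $np^\Delta\to\infty$ cannot be dropped, even for the triangle \cite{HMS}.

\begin{remark}
Two points need care when comparing with \cite{CN}. First, the last rate in (c) is printed there without the factor $3!$, so the printed expression is the value of the limit in \eqref{goal}. Second, $i_H$ is described there as the independence polynomial of the subgraph induced on $V^\star$. For subgraphs of cycles with $r\ge3$, independence has to be tested against all edges of $H$, as in our definition and in the proofs of \cite{CN}. For instance, the $3$-graph with edges $123,234,345,456$ has $i_H(a)=1+2a$, although $V^\star=\{3,4\}$ contains no edge.
\end{remark}

Parts (a) and (b) are instances of the next result. Fractional labelings and their supports are defined in Section \ref{sec:labelings}.

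\begin{theorem}\label{thm:gen}
Fix $\delta>0$, and assume $p\to0$ and $np^\Delta\to\infty$.
\begin{enumerate}[(i)]
\item If $H$ has no fractional labeling, then \eqref{goal} holds with $\rho_H(\delta)=r\beta_H(\delta)$.
\item If $|E|>\Delta$ and every fractional labeling has support $E$, then
\[
\liminf_{n\to\infty}\frac{r!\,R}{n^rp^\Delta\log(1/p)}\ge\min\{\delta^{\Delta/|E|},\ r\beta_H(\delta)\}.
\]
If $H$ is also regular, then \eqref{goal} holds with $\rho_H(\delta)$ equal to this minimum.
\end{enumerate}
\end{theorem}

\subsection{Background}

\subsubsection{The mean-field route}
Following Chatterjee and Dembo \cite{ChDe}, one can approach \eqref{goal} by reducing it to a variational problem over weighted $r$-graphs. For sparse graphs that problem was solved in \cite{LuZh,BGLZ}. For hypergraphs, Liu and Zhao \cite{LiZh} conjectured a solution in terms of labelings of $H$, and proved it for cliques and one further $3$-graph. Cook and Nguyen \cite{CN} take the reduction from the regularity method of Cook, Dembo and Pham \cite{CDP}. They then treat the variational problem using fractional matchings, coverings by loose paths and an adaptively chosen degree threshold, with separate estimates for the Fano plane. We know of no other earlier proof of their theorem.

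\subsubsection{High moments and entropy}
Harel, Mousset and Samotij \cite{HMS}, refining the moment argument of \cite{JOR}, showed that upper tail events are caused by small subgraphs called seeds. What remains is to trim the seeds to cores that admit a union bound, and to find how few edges a core can have. For graphs this was carried out in \cite{HMS,BaBa,BaKa,CHMS}, using lower bounds on the degrees of the endpoints of core edges.

We follow this second route, and Lemma \ref{lem:seed} is the moment argument of \cite{HMS}. The new step is Lemma \ref{lem:key}, which serves both remaining tasks at once. It says that, for all but a negligible number of homomorphisms into a seed, the degrees of the image vertices form an approximate labeling of $H$ when read on a logarithmic scale.

Several other ideas are borrowed. The use of Shearer's inequality \cite{CGFS} to count hypergraph copies is due to Friedgut and Kahn \cite{FrKa}. That equality or near equality in such inequalities forces a product structure is known from Finner \cite{Finner} and, by an entropy argument, from Ellis, Friedgut, Kindler and Yehudayoff \cite{EFKY}. Lemma \ref{lem:greedy} is the greedy construction of Edmonds \cite{Edmonds}. Labelings and the planted structures come from \cite{LiZh}, and the closing convexity arguments are as in \cite{BGLZ,CN}. No result from these papers is assumed: we use only the basic properties of Shannon entropy and of weak convergence of measures on a cube.

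\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the standard entropy and moment estimates. In Section \ref{sec:labelings} we bound $R$ from both sides in terms of labelings. Theorem \ref{thm:gen} is deduced in Section \ref{sec:gen}, and Theorem \ref{thm:main} in Sections \ref{sec:tight} and \ref{sec:Fano}.

\subsection{Notational conventions}
We always assume $p\to0$ and $np^\Delta\to\infty$, and take $n$ large. Implicit constants may depend on $H$ and other fixed parameters. We write
\[
q:=p^\Delta,\qquad L:=\log(1/p),\qquad N:=n^rqL/r!,\qquad X:=t(H,\bG)/p^{|E|}.
\]
Thus \eqref{goal} reads $R/N\to\rho_H(\delta)$. Since $nq\to\infty$ and $r\ge2$, we have $nL=o(N)$.

Fix a linear order on $V$, so that $x_e$ is an $r$-tuple. For a set $C$ of vectors indexed by $V$ we put $C_e:=\{x_e:x\in C\}$. For $g\in\mathbb R^V$ and $S\subseteq V$ we put $g(S):=\sum_{v\in S}g_v$. For $F\subseteq E$, we let $\deg_F(v)$ be the number of edges of $F$ containing $v$, and $\Hom(F,A)$ the set of $x\in[n]^V$ with $A(x_e)=1$ for all $e\in F$. Distances are in the supremum norm, and the distance to the empty set is infinite.

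\section{Preliminary estimates}\label{sec:prelim}

\subsection{Entropy}
Call $D:2^V\to\mathbb R$ a \emph{deficit function} if it is nondecreasing, $D(\emptyset)=0$, and
\begin{equation}\label{supermod}
D(S)+D(T)\le D(S\cup T)+D(S\cap T)\qquad\text{for all }S,T\subseteq V.
\end{equation}
If $Y$ is uniform on a nonempty set $\Omega\subseteq[n]^V$ and $\Ent$ denotes Shannon entropy, then
\[
D_\Omega(S):=|S|\log n-\Ent(Y_S)
\]
is a deficit function. Indeed, entropy is submodular, and one more coordinate adds at most $\log n$ to it.

\begin{lemma}\label{lem:greedy}
For every deficit function $D$ there is $g\in[0,\infty)^V$ such that $g(V)=D(V)$ and $g(S)\ge D(S)$ for all $S\subseteq V$. The family of sets $S$ with $g(S)=D(S)$ is closed under intersection.
\end{lemma}

\begin{proof}
Put $g_v:=D(\{u:u\le v\})-D(\{u:u<v\})$, so that $g_v\ge0$ and $g(V)=D(V)$. For $v\in S$, \eqref{supermod} gives
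\[
g_v\ge D(\{u\in S:u\le v\})-D(\{u\in S:u<v\}),
\]
and summing over $v\in S$ gives $g(S)\ge D(S)$. By \eqref{supermod} again, the nonnegative function $s:=g-D$ satisfies $s(S\cap T)\le s(S)+s(T)$, which proves the last assertion.
\end{proof}

For every $F\subseteq E$ it follows that
\begin{equation}\label{chain}
\sum_{e\in F}D(e)\le\sum_{e\in F}g(e)=\sum_{v\in V}\deg_F(v)g_v\le\Delta D(V).
\end{equation}
Taking $D=D_\Omega$ and using $\Ent(Y_e)\le\log|\Omega_e|$, we obtain Shearer's inequality in the form
\begin{equation}\label{shearer}
\frac{|\Omega|}{n^{|V|}p^{|F|}}\le\prod_{e\in F}\Big(\frac{|\Omega_e|}{n^rq}\Big)^{1/\Delta}\qquad\text{for all }\Omega\subseteq[n]^V.
\end{equation}

\subsection{High moments}
For an $r$-graph $A$ on $[n]$ let
\begin{equation}\label{Z}
Z(A):=t(H,1+A/p)=\sum_{F\subseteq E}\frac{|\Hom(F,A)|}{n^{|V|}p^{|F|}}.
\end{equation}
Given a fixed $\delta'\in(0,\delta)$, we call $A$ a \emph{seed} if $|A|\le n^rqL^2$ and $Z(A)\ge1+\delta'$.

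\begin{lemma}\label{lem:seed}
$\P(X\ge1+\delta\text{ and $\bG$ contains no seed})\le\exp(-\omega(N))$.
\end{lemma}

\begin{proof}
Write $X=c\sum_x1\{H_x\subseteq\bG\}$, where $c:=n^{-|V|}p^{-|E|}$, the sum is over the maps $x:V\to[n]$ that are injective on each edge, and $H_x:=\{x(e):e\in E\}$.

We first bound conditional expectations. For each $x$ choose $U\subseteq V$ that $x$ maps bijectively onto $x(V)$. The edges inside $U$ have distinct images, and there are at most $\Delta|V\setminus U|$ other edges. Hence, for every $A$,
\[
p^{-|E|}\,\P(H_x\subseteq\bG\mid A\subseteq\bG)\le q^{-|V\setminus U|}\prod_{e\in E,\ e\subseteq U}\big(1+A(x_e)/p\big).
\]
The product has average at most $Z(A)$ over $x_U\in[n]^U$, and each pair $(U,x_U)$ arises from at most $|V|^{|V\setminus U|}$ maps $x$. Therefore, uniformly in $A$,
\begin{equation}\label{condexp}
\E[X\mid A\subseteq\bG]\le\sum_{U\subseteq V}\Big(\frac{|V|}{nq}\Big)^{|V\setminus U|}Z(A)=(1+o(1))Z(A).
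\end{equation}

Now let $k:=\lfloor n^rqL^2/|E|\rfloor=\omega(N)$, and let $\mathcal N$ be the event that $\bG$ contains no seed. Given maps $x^1,\dots,x^k$, put $A_j:=H_{x^1}\cup\dots\cup H_{x^j}$, with $A_0=\emptyset$. Then
\[
\E[X^k1_{\mathcal N}]\le c^k\sum\P(A_k\subseteq\bG),
\]
where the sum is over the sequences for which none of $A_0,\dots,A_{k-1}$ is a seed. Since $|A_j|\le n^rqL^2$, such sequences have $Z(A_j)<1+\delta'$ for all $j<k$. So by \eqref{condexp},
\[
c\sum_{x^{j+1}}\P(A_{j+1}\subseteq\bG)=\P(A_j\subseteq\bG)\,\E[X\mid A_j\subseteq\bG]\le(1+\delta'+o(1))\,\P(A_j\subseteq\bG).
\]
Summing over $x^k,\dots,x^1$ in turn gives $\E[X^k1_{\mathcal N}]\le(1+\delta'+o(1))^k$. The lemma follows from Markov's inequality, as $\delta'<\delta$.
\end{proof}

\section{Bounds from labelings}\label{sec:labelings}

\subsection{Labelings}

\begin{defn}[\cite{LiZh}]\label{def:lab}
For $F\subseteq E$, let $\Lambda_F$ be the set of $\lam\in[0,1]^V$ such that
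\[
\lam(e)=1\ \text{ for all }e\in F,\qquad\lam_v=0\ \text{ whenever }\deg_F(v)<\Delta.
\]
Its elements are the \emph{labelings with support $F$}. We put $\Lambda:=\bigcup_F\Lambda_F$, and call a labeling \emph{fractional} if it takes a value in $(0,1)$.
\end{defn}

Equivalently, a labeling vanishes outside $V^\star$ and has $\lam(e)\in\{0,1\}$ for all $e\in E$, and its support is $\{e:\lam(e)=1\}$. The sets $\Lambda_F$ are compact and disjoint. A labeling of the form $\frac1k1_S$ has $\Delta|S|/k$ edges in its support. For $k\in[r]$ let
\[
P_k(a):=\sum_{S\subseteq V:\ \frac1k1_S\in\Lambda}a^{|S|/k}.
\]
The empty set contributes $1$, and $P_1=i_H$. The upper bounds on $R$ come from planting, as in \cite{LiZh,HMS}.

\begin{prop}\label{prop:upper}
If $a>0$ and $P_k(a)\ge1+\delta$, then $\limsup R/N\le\binom rka$.
\end{prop}

\begin{proof}
Increasing $a$ by an arbitrarily small amount, we may assume $P_k(a)>1+\delta$. Take $U\subseteq[n]$ of size $\lceil(aq)^{1/k}n\rceil$, which tends to infinity and is $o(n)$. Let $A$ consist of the $r$-sets with exactly $k$ elements in $U$. Then
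\[
\P(A\subseteq\bG)=p^{|A|}=\exp\big(-\big(\tbinom rka+o(1)\big)N\big).
\]
Suppose $\frac1k1_S\in\Lambda$. There are $(1+o(1))(aq)^{|S|/k}n^{|V|}$ injections $x$ with $x^{-1}(U)=S$, and each sends $\Delta|S|/k$ edges of $H$ into $A$. Together they contribute $a^{|S|/k}+o(1)$ to $\E[X\mid A\subseteq\bG]$, so this expectation is at least $P_k(a)-o(1)$. Since $X\le p^{-|E|}$,
\[
\P(X\ge1+\delta\mid A\subseteq\bG)\ge\big(P_k(a)-1-\delta-o(1)\big)p^{|E|}=\exp(-o(N)).\qedhere
\]
\end{proof}

Call $H$ \emph{twin-free} if, for every $v\in V^\star$, the edges containing $v$ have intersection $\{v\}$. All our lower bounds on $R$ come from the following limiting form of \eqref{shearer}.

\begin{prop}\label{prop:lower}
Let $H$ be twin-free, let $K>\liminf R/N$, and let $0<\delta'<\delta$. Then there are a Borel measure $\nu$ on $[0,1]^r$ of mass at most $K$, invariant under permutations of the coordinates, and a Borel measure $\pi$ on $\Lambda$ of mass at least $1+\delta'$, such that
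\begin{equation}\label{limit}
\pi(C)\le\prod_{e\in F}\nu(C_e)^{1/\Delta}\qquad\text{for all $F\subseteq E$ and all compact }C\subseteq\Lambda_F.
\end{equation}
\end{prop}

When applying this, we write $a_k$ for the mass that $\nu$ gives to the point $(\frac1k,\dots,\frac1k,0,\dots,0)$ with $k$ nonzero entries. The symmetry of $\nu$ and \eqref{limit} give
\begin{equation}\label{atoms}
\sum_{k=1}^r\binom rka_k\le K,\qquad\pi\big(\{\tfrac1k1_S\}\big)\le a_k^{|S|/k}\quad\text{whenever }\tfrac1k1_S\in\Lambda.
\end{equation}

\subsection{Heights and cores}
Let $A$ be a seed. For $y\in[n]$ let $d(y):=n^{1-r}\sum_{z\in[n]^{r-1}}A(y,z)\in[0,1]$ be its normalized degree. With $M:=\lceil L\rceil$, define the \emph{height} $h(y)$ to be the least element of $\{0,\frac1M,\frac2M,\dots,1\}$ such that
\begin{equation}\label{deg}
d(y)\le q^{1-h(y)}.
\end{equation}
We apply $h$ to tuples coordinatewise. If $h(y)=s>0$, then $d(y)>q^{1-s+1/M}\ge\exp(-\Delta)q^{1-s}$. The average of $d$ is at most $r!\,qL^2$, so Markov's inequality gives
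\begin{equation}\label{level}
|h^{-1}(s)|\le r!\exp(\Delta)L^2q^sn\qquad\text{for all }s,
\end{equation}
the case $s=0$ being trivial.

Given a fixed $\eps\in(0,1/\Delta)$, let $B_h$ be the family of all $r$-subsets of $[n]$ whose heights sum to at least $1-\eps$. The \emph{core} of $A$ is $A^\circ:=A\cap B_h$. Large cores are unlikely to appear.

\begin{lemma}\label{lem:core}
For fixed $K>0$, the probability that $\bG$ contains a seed $A$ with $|A^\circ|\ge Kn^rq/r!$ is at most $\exp(-(1-\Delta\eps-o(1))KN)$.
\end{lemma}

\begin{proof}
There are at most $(M+1)^n=\exp(o(N))$ functions $h$ that arise from seeds. Fix one. Summing the bound from \eqref{level} over the $(M+1)^r$ tuples of heights gives $|B_h|\le L^{O(1)}q^{1-\eps}n^r$. With $k:=\lceil Kn^rq/r!\rceil$, we get
\[
\P(|\bG\cap B_h|\ge k)\le\binom{|B_h|}kp^k\le\Big(\frac{3|B_h|p}k\Big)^k\le\big(L^{O(1)}p^{1-\Delta\eps}\big)^k.
\]
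A union bound over $h$ finishes the proof.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
Let $H$ be twin-free, and fix $F\subseteq E$ and $\eta>0$. Uniformly over seeds $A$,
\[
\big|\{x\in\Hom(F,A):\dist(h(x),\Lambda_F)>\eta\}\big|=o(n^{|V|}p^{|F|}).
\]
\end{lemma}

\begin{proof}
Suppose not. The vector $h(x)$ takes only $L^{O(1)}$ values. So along a subsequence there are seeds $A$ and vectors $\lam^{(n)}$, at distance more than $\eta$ from $\Lambda_F$, such that
\[
\Omega:=\{x\in\Hom(F,A):h(x)=\lam^{(n)}\}\qquad\text{satisfies}\qquad|\Omega|\ge L^{-O(1)}n^{|V|}p^{|F|}.
\]
Then $D_\Omega/\log(1/q)$ takes values in $[0,|F|/\Delta+o(1)]$. Pass to a further subsequence along which it converges to a deficit function $D$, and $\lam^{(n)}$ converges to some $\lam\notin\Lambda_F$. For all $e\in F$ and $v\in V$,
\begin{equation}\label{facts}
D(V)\le|F|/\Delta,\qquad D(e)\ge1,\qquad D(\{v\})\ge\lam_v.
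\end{equation}
Indeed, if $Y$ is uniform on $\Omega$, then $Y_e$ takes at most $r!\,n^rqL^2$ values, and the number of values of $Y_v$ is bounded by \eqref{level}. Moreover, if $v\in e\in F$, then by \eqref{deg} each value of $Y_v$ leaves at most $q^{1-\lam_v^{(n)}}n^{r-1}$ values for $Y_e$. The chain rule for entropy therefore gives
\begin{equation}\label{link}
D(e)\ge D(\{v\})+1-\lam_v\qquad\text{for }v\in e\in F.
\end{equation}

Let $g$ be the vector that Lemma \ref{lem:greedy} provides for $D$. By \eqref{facts}, the left side of \eqref{chain} is at least $|F|$ and the right side is at most $|F|$. Equality must hold throughout, so
\[
g(e)=D(e)=1\ \text{ for all }e\in F,\qquad g_v=0\ \text{ whenever }\deg_F(v)<\Delta.
\]
In particular $g\in\Lambda_F$.

We reach a contradiction by showing that $\lam=g$. We have $0\le\lam_v\le D(\{v\})\le g_v$ for every $v$, which settles the case $\deg_F(v)<\Delta$. If $\deg_F(v)=\Delta$, then $\{v\}$ is an intersection of edges of $F$, because $H$ is twin-free. Hence $g_v=D(\{v\})$ by Lemma \ref{lem:greedy}. Finally, \eqref{link} and $D(e)=1$ give $D(\{v\})\le\lam_v$.
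\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
Choose $\eps>0$ with $(1-\Delta\eps)K>\liminf R/N$. By Lemmas \ref{lem:seed} and \ref{lem:core}, for infinitely many $n$ there is a seed $A$ with $|A^\circ|<Kn^rq/r!$, since otherwise $\liminf R/N\ge(1-\Delta\eps)K$. For each such $n$ choose such a seed, and define measures on $[0,1]^r$ and $[0,1]^V$ by
\[
\nu_n(T):=\frac{|\{y\in[n]^r:A^\circ(y)=1,\ h(y)\in T\}|}{n^rq},\qquad
\pi_{F,n}(C):=\frac{|\{x\in\Hom(F,A^\circ):h(x)\in C\}|}{n^{|V|}p^{|F|}}.
\]
Here $h$ is the height function of $A$. The measure $\nu_n$ is symmetric and has mass at most $K$. By \eqref{shearer},
\begin{equation}\label{finite}
\pi_{F,n}(C)\le\prod_{e\in F}\nu_n(C_e)^{1/\Delta}\qquad\text{for all }C\subseteq[0,1]^V.
\end{equation}
All these measures thus have bounded mass, so along a subsequence they converge weakly, to $\nu$ and $\pi_F$ say. By Lemma \ref{lem:key}, $\pi_F$ is carried by $\Lambda_F$. Put $\pi:=\sum_F\pi_F$.

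If $x\in\Hom(F,A)$ and $\dist(h(x),\Lambda_F)\le\eps/r$, then $x\in\Hom(F,A^\circ)$. By Lemma \ref{lem:key} and \eqref{Z}, the mass of $\sum_F\pi_{F,n}$ is therefore $Z(A)-o(1)$, and $\pi$ has mass at least $1+\delta'$.

Finally, let $C\subseteq\Lambda_F$ be compact, and let $O$ be its open $\eta$-neighborhood in $[0,1]^V$. The portmanteau theorem and \eqref{finite} give
\[
\pi(C)=\pi_F(C)\le\liminf_n\pi_{F,n}(O)\le\prod_{e\in F}\nu\big(\overline{O_e}\big)^{1/\Delta}.
\]
As $\eta\downarrow0$ the sets $\overline{O_e}$ decrease to $C_e$, which proves \eqref{limit}.\qed

\section{A general class of $r$-graphs}\label{sec:gen}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
\emph{Upper bound.} Proposition \ref{prop:upper} with $k=1$ gives $\limsup R/N\le r\beta_H(\delta)$. If $H$ is regular, then $\frac1r1_V\in\Lambda$ and $|V|/r=|E|/\Delta$. Thus $P_r(a)\ge1+a^{|E|/\Delta}$, and taking $k=r$ gives $\limsup R/N\le\delta^{\Delta/|E|}$.

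\emph{Lower bound.} In both cases $H$ is twin-free. Indeed, if some $u\ne v$ lay in all edges containing a vertex $v\in V^\star$, then $\frac121_{\{u,v\}}$ would be a fractional labeling with only $\Delta$ edges in its support. So take $K,\delta',\nu,\pi$ as in Proposition \ref{prop:lower}. By \eqref{atoms}, we have $ra_1\le K$, and the labelings that are not fractional have total $\pi$-mass at most $i_H(a_1)$.

In case (i) this gives $1+\delta'\le i_H(K/r)$, that is, $K\ge r\beta_H(\delta')$.

In case (ii) a fractional labeling never takes the value $1$, since changing that value to $0$ would give a fractional labeling with smaller support. Hence, if $C$ is a compact set of fractional labelings, no $C_e$ contains a standard basis vector, and \eqref{limit} gives $\pi(C)\le(K-ra_1)^{|E|/\Delta}$. The set of all fractional labelings is $\Lambda_E$ minus a finite set, so it is an increasing union of such sets $C$. Therefore
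\[
1+\delta'\le i_H(a_1)+(K-ra_1)^{|E|/\Delta}\le\max\big\{1+K^{|E|/\Delta},\ i_H(K/r)\big\},
\]
because the middle expression is convex in $a_1\in[0,K/r]$. Thus $K\ge\min\{(\delta')^{\Delta/|E|},r\beta_H(\delta')\}$.

In both cases we finish by letting $\delta'\uparrow\delta$ and $K\downarrow\liminf R/N$.
\end{proof}

\section{Complete $r$-partite $r$-graphs and cycles}\label{sec:tight}

An $r$-graph is \emph{tightly connected} if any two edges are joined by a sequence of edges in which consecutive ones share $r-1$ vertices. The following observation replaces the classifications of stable labelings in \cite[Sections 5 and 6]{CN}.

\begin{lemma}\label{lem:tight}
If $H$ is tightly connected, then every fractional labeling has support $E$.
\end{lemma}

\begin{proof}
A fractional labeling $\lam$ has at least two positive labels on some edge $e$. If $e'$ is an edge with $|e\cap e'|=r-1$, then $e'$ carries a positive label, so $\lam(e')=1=\lam(e)$. The vertices in $e\setminus e'$ and $e'\setminus e$ therefore have the same label, and $e'$ also has at least two positive labels. By tight connectivity, so does every edge.
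\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
If all parts have size $m\ge2$, then $H$ is regular and tightly connected, with $|E|/\Delta=m$. A set meets every edge at most once exactly when it lies within one part, so $i_H(a)=1+r[(1+a)^m-1]$. Now apply Lemma \ref{lem:tight} and Theorem \ref{thm:gen}(ii).

If $m_1<m_2,\dots,m_r$, then $V^\star$ is the first part, which meets every edge exactly once. Hence $i_H(a)=(1+a)^{m_1}$ and no labeling is fractional, so Theorem \ref{thm:gen}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The cycle is $r$-regular and tightly connected, with $\ell>r$ edges, so Lemma \ref{lem:tight} and Theorem \ref{thm:gen}(ii) apply.

Let $H$ be a proper subgraph with $\Delta=r$. Isolated vertices do not affect $t(H,\cdot)$, so we may take $H$ to be spanning. By Definition \ref{def:lab}, a labeling of $H$ is a labeling of the cycle whose support omits an edge. By Lemma \ref{lem:tight} it is not fractional, so Theorem \ref{thm:gen}(i) applies.
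\end{proof}

\section{The Fano plane}\label{sec:Fano}

Let $\lam$ be a labeling of the Fano plane with $\lam_v>0$. The three edges through $v$ each have label sum $1$, and they cover every other vertex exactly once. Hence $3=\lam(V)+2\lam_v$, and all positive labels are equal. Thus $\lam=\frac1k1_S$ with $k\in\{1,2,3\}$, and the same identity gives $|S|=3k-2$. When $k=2$ the support has six edges, so $S$ is the complement of the seventh.

Conversely, single vertices, complements of edges, and $V$ do give labelings, with $k=1,2,3$ respectively. The labelings of the plane with one edge deleted are those that vanish on that edge. We obtain
\[
\begin{array}{l|ccc}
&P_1(a)&P_2(a)&P_3(a)\\\hline
\text{Fano plane}&1+7a&1+7a^2&1+a^{7/3}\\
\text{one edge deleted}&1+4a&1+a^2&1
\end{array}
\]

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
For either $3$-graph let
\[
\rho(\delta):=\min\big\{\tbinom3ka:\ k\in\{1,2,3\},\ a>0,\ P_k(a)\ge1+\delta\big\}.
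\]
With one edge deleted, $\rho(\delta)=\min\{\frac34\delta,3\sqrt\delta\}$, which is the stated rate. For the Fano plane, $\rho(\delta)=\min\{\frac37\delta,3\sqrt{\delta/7},\delta^{3/7}\}$. The middle term can be omitted, since it is at least the first when $\delta\le7$ and at least the last when $\delta\ge1$.

\emph{Upper bound.} Proposition \ref{prop:upper} gives $\limsup R/N\le\rho(\delta)$.

\emph{Lower bound.} Two edges share only one vertex, so $H$ is twin-free. Take $K,\delta',\nu,\pi$ as in Proposition \ref{prop:lower}. Every labeling has the form $\frac1k1_S$, so \eqref{atoms} gives
\[
\delta'\le\sum_{k=1}^3\big(P_k(a_k)-1\big),\qquad3a_1+3a_2+a_3\le K.
\]
The sum is convex in $(a_1,a_2,a_3)$, so its maximum over this simplex is attained at a vertex, where at most one $a_k$ is nonzero. Hence $P_k\big(K/\binom3k\big)\ge1+\delta'$ for some $k$, that is, $K\ge\rho(\delta')$. Letting $\delta'\uparrow\delta$ and $K\downarrow\liminf R/N$ completes the proof.
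\end{proof}

\end{document}
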